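# A short proof that a shortest odd hole can be found in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Scott and Seymour proved that a shortest odd hole of an $n$-vertex graph can be found in time $O(n^{14})$. We give a short, self-contained proof. It yields running time $O(n^{13})$, matching the best known bound, and uses no earlier result about holes.

## 1. Introduction

Graphs are finite and simple. A *hole* is an induced cycle of length at least four.

**Theorem 1.** *There is an algorithm that, given an $n$-vertex graph $G$, finds a shortest odd hole of $G$ or reports that there is none, in time $O(n^{13})$.*

**Previous work.** Chudnovsky, Scott, Seymour and Spirkl [4], building on [2], showed how to detect an odd hole in time $O(n^9)$. This was improved to $O(n^8)$ by Lai, Lu and Thorup [6], and to $O(n^7)$ by Chiu, Lai and Lu [1].

Chudnovsky, Scott and Seymour [3] showed how to find a *shortest* odd hole in time $O(n^{14})$. They use separate algorithms for jewelled holes, great pyramids, heavy-cleanable holes and the remaining case, and they adapt several proofs from [2] and [4]. Chiu, Lai and Lu [1] obtained $O(n^{13})$. They keep a corresponding four-way division and use the rerouting theorems [3, 4.1–4.3].

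**What is new.** Our contribution is the proof. It has two independent parts.

1. *Cleaning works in every graph* (Section 3). Cleaning means deleting the vertices with many neighbours on the hole. The procedure of [4] relies on a rerouting theorem that fails when great pyramids are present, so [3] must find those pyramids by a separate method. We remove this dependence. Lemma 4 extends the heavy-edge theorem of [4] to all vertices at which a bounded breadth-first search can first touch the far side of the hole.
2. *One loop finds a shortest odd hole after cleaning* (Section 4). The hard case comes down to comparing the parities of four cycles.

The jewel test, the heavy-cleanable case, the six sub-algorithms imported from [4, §4] and the classification of major vertices in [3, 7.1] all disappear. The rerouting and replacement theorems [3, 4.1–4.3 and 8.2–8.5] give way to Lemma 2 and Claims 4 and 5 below.

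**Borrowed ideas.** Choosing a longest gap, and using a 5-hole to obtain a dominating edge, come from [4]. The inclusion–exclusion in Claim 2 is the standard argument for the stable case of the Roussel–Rubio lemma [7]. Minimal shortcuts and the three marker vertices in Section 4 follow [3]. Breaking ties by weights follows Cook and Seymour [5].

## 2. Notation and an exchange lemma

We identify paths and cycles with their vertex sets when convenient. For a path or cycle $P$, $|P|$ is its number of edges. For a path, $P^*$ is its interior, $P[y,z]$ is its subpath from $y$ to $z$, and a round bracket omits the corresponding end.

$N[X]$ consists of $X$ and all vertices with a neighbour in $X$. A set $Y$ is *anticomplete* to $X$ if $Y\cap N[X]=\emptyset$. Congruences are modulo 2.

Throughout, $C$ is a shortest odd hole and $L=|C|$. An *arc* is a subpath of $C$. A vertex is *big* if it has at least four neighbours in $C$. We constantly use the fact that **every hole of length less than $L$ is even**.

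**Lemma 2.** *Let $A,D$ be the two arcs between nonadjacent vertices $y,z$ of $C$. Let $P$ be a $y$–$z$ path that forms with $D$ a hole shorter than $C$. Let $D'$ be an induced $y$–$z$ path with $|D'|\le |D|$ whose interior is anticomplete to $A^*\cup P^*$. Then $A\cup D'$ is an odd hole, and hence $|D'|=|D|$.*

*Proof.* The holes $P\cup D$ and $P\cup D'$ are shorter than $C$, so both are even. Thus $|D'|\equiv|D|$, and the hole $A\cup D'$ is odd. ∎

## 3. Cleaning

**Proposition 3.** *In time $O(n^8)$ one can list $O(n^6)$ vertex sets with the following property. If $C$ is a shortest odd hole and $L\ge7$, then some listed set is disjoint from $C$ and contains every big vertex.*

Let $H$ be an induced path or a hole, and let $y\notin H$. A *$y$-edge* is an edge of $H$ with both ends adjacent to $y$. A *$y$-gap* is a subpath of $H$ of length at least two whose ends are adjacent to $y$ and whose other vertices are not.

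*Proof of Proposition 3.* First list $N(a)\cap N(b)$ for every edge $ab$. This suffices if every big vertex is adjacent to all of $C$.

Otherwise choose a big vertex $x$ and an $x$-gap $D$ of $C$, with $D$ as long as possible over all such choices. Let $A=a_0a_1\cdots a_\ell$ be the other arc between the ends of $D$. Since $x$ is big, $\ell\ge3$, so $D$ and $x$ form a hole shorter than $C$. Hence
$$|D|=2r \text{ is even},\qquad \ell \text{ is odd},\qquad L=2r+\ell .$$
Put $G_0=G-N[A^*\cup\{x\}]$. Lemma 2, with $P=a_0xa_\ell$, gives:

**(1)** Every $a_0$–$a_\ell$ path with interior in $G_0$ has length at least $2r$.

Let $m$ be the middle vertex of $D$, and let $K$ be the set of vertices at distance at most $r-1$ from $m$ in $G_0$. Thus $D^*\subseteq K$. Define
$$X=\bigl(N[K]\cup(N(a_0)\cap N(a_\ell))\bigr)\setminus\bigl(K\cup\{a_0,a_\ell\}\bigr).$$
Then $X$ is disjoint from $C$.

Let $y$ be big. By the maximality of $D$, either $y$ has a neighbour in $D^*$ or it is adjacent to both $a_0$ and $a_\ell$. Also $y\notin K$: otherwise $y$ has four neighbours in $D$, and rerouting $D$ through $y$ contradicts (1). So $y\in X$.

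It remains to compute $X$ without knowing $A$. Let $W$ be the set of vertices $q\notin N[x]$ such that

- $q$ has a neighbour in $A^*$, and
- $q$ is joined to $m$ by a path of length at most $r-1$ whose other vertices lie in $K$.

Each such $q$ has a neighbour in $K$ and is nonadjacent to $x$, so $q\notin A$. We prove the following below.

**Lemma 4.** *There are $u,v\in A^*$ such that every vertex of $W$ is adjacent to $u$ or $v$.*

Put $G_1=G-N[\{x,u,v\}]$, which contains $G_0$. A path of $G_1$ that starts at $m$ and has length at most $r-1$ stays in $G_0$, since its first vertex outside $G_0$ would belong to $W$. So $K$ is the ball of radius $r-1$ about $m$ in $G_1$.

Moreover, $r$ is the least length of an $m$–$a_0$ path whose vertices other than $a_0$ lie in $G_1$. Indeed, a shorter one would lie in $K\cup\{a_0\}$, and together with $D[m,a_\ell]$ it would contradict (1).

Thus $X$ can be computed in time $O(n^2)$ from $(x,u,v,m,a_0,a_\ell)$. We perform this computation for all 6-tuples of vertices, skipping those for which it is undefined. ∎

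### Proof of Lemma 4

If $\ell=3$, take $a_1$ and $a_2$. So assume $\ell\ge5$, and put $M=\{a_2,\dots,a_{\ell-2}\}$.

For any $y\notin A$, a $y$-gap properly contained in $A$ is even, since with $y$ it forms a hole of length at most $\ell+1<L$. This has two consequences.

**(2)** No vertex outside $A$ has exactly $a_1$ and $a_{\ell-1}$ as its neighbours in $A^*$. In particular $x$, being big, has a neighbour in $M$.

**(3)** If both ends of a subpath of $A$ are adjacent to $x$, its number of $x$-edges has the parity of its length. In particular, $A$ has an odd number of $x$-edges.

A *link* is an induced path, with interior in $A^*$, between two nonadjacent vertices of $W\cup\{x\}$.

**Claim 1.** *Let $q\in W$, and let $a_i,a_j$ be its first and last neighbours in $A^*$. Then every $q$–$x$ link is even, and each of $i$ and $\ell-j$ is even or equal to $1$.*

*Proof.* The walk from $q$ to $m$ and then along $D$ yields an induced $q$–$a_0$ path of length at most $2r-1$ with interior in $K$. Adding the edge $a_0x$ gives an induced $q$–$x$ path $O$ with $|O|\le 2r$. Define $O'$ in the same way through $a_\ell$. We have:

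- (i) If $i\ge2$, then $i\equiv|O|$. Indeed, $O-x$, $A[a_0,a_i]$ and the edge $a_iq$ form a hole of length $|O|+i<L$.
- (ii) A $q$–$x$ link avoiding $a_1$ has the parity of $O$. Indeed, it has length at most $\ell-1$ and forms a hole with $O$.

The symmetric statements hold for $\ell-j$, $a_{\ell-1}$ and $O'$. Every $q$–$x$ link avoids $a_1$ or $a_{\ell-1}$, because $x$ has a neighbour in $M$.

Suppose $q$ has no neighbour in $M$. By (2) and symmetry we may assume $i=j=1$. Then $\ell-j$ is even, so $O'$ is even by (i). The only $q$–$x$ link runs through $a_1$ to the first neighbour of $x$ in $A^*$. It avoids $a_{\ell-1}$, so it is even by (ii).

Now suppose $q$ has a neighbour in $M$. Then some $q$–$x$ link has its interior in $M$. By (ii), $O$, $O'$ and all $q$–$x$ links have the same parity. If they are even, (i) finishes the proof. So suppose they are odd. Then $i$ and $\ell-j$ are odd.

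Let $a_h$ be the last neighbour of $x$ in $A[a_0,a_i]$. Either $h=0$ or $xa_h\cdots a_iq$ is an odd link, and in both cases $h$ is even. By (3), $A[a_0,a_i]$ has an even number of $x$-edges. The same holds for $A[a_j,a_\ell]$, so $A[a_i,a_j]$ has an odd number.

None of these is a $q$-edge, as a common neighbour of $q$ and $x$ in $A^*$ would give an even link. Hence some $q$-gap $J\subseteq A[a_i,a_j]$ has an odd number of $x$-edges.

The hole $H$ formed by $J$ and $q$ is shorter than $C$, so it is even. If $x$ had three or more neighbours in $H$, each $x$-gap of $H$ would form with $x$ a hole no longer than $H$. These gaps would all be even, and $H$ would have an even number of $x$-edges.

So $x$ has exactly two neighbours in $J$, and they are adjacent. This gives two $q$–$x$ links of total length $|J|+3$, which is odd. One of them is even, a contradiction. ∎

For $y\in W\cup\{x\}$, let $E(y)$ be the set of edges $e$ of $A$ such that $y$ is adjacent to every end of $e$ *that lies in $A^*$*. For example, $a_0a_1\in E(y)$ exactly when $y$ is adjacent to $a_1$.

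**Claim 2.** *Let $S\subseteq W\cup\{x\}$ be a nonempty stable set such that all links between its members are even. Then $\bigcap_{y\in S}E(y)\ne\emptyset$.*

*Proof.* Let $\emptyset\ne T\subseteq S$. Cut $A$ into pieces at every vertex of $A^*$ that has a neighbour in $T$. Each piece is even or is a single edge of $\bigcup_{y\in T}E(y)$:

- For the two end pieces, this follows from Claim 1 and the evenness of $x$-gaps.
- If the ends of another piece have a common neighbour $y\in T$, the piece is a $y$-edge or a $y$-gap.
- Every remaining piece is the interior of a link between two members of $T$.

Conversely, each edge of $\bigcup_{y\in T}E(y)$ is a piece. Since $\ell$ is odd, this union has odd size. By inclusion–exclusion,
$$\#\bigcap_{y\in S}E(y)=\sum_{\emptyset\ne T\subseteq S}(-1)^{\#T+1}\,\#\bigcup_{y\in T}E(y).$$
The right side is a sum of $2^{\#S}-1$ odd numbers, so it is odd. ∎

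**Claim 3.** *Every link is even.*

*Proof.* By Claim 1, we need only consider nonadjacent $q,q'\in W$. They are joined by an induced path of length at most $2r-2$ with interior in $K$. Any induced $q$–$q'$ path with interior in $A^*\cup\{x\}$ has length at most $\ell+1$, so it forms with the first path a hole shorter than $C$. Hence all paths of the second kind have the same parity, and it suffices to find an even one.

We may therefore assume that $q,q'$ have no common neighbour in $A^*$. By Claims 1 and 2, there are edges $e\in E(x)\cap E(q)$ and $e'\in E(x)\cap E(q')$. They share no end in $A^*$.

Choose nonadjacent ends $z\in A^*$ of $e$ and $z'\in A^*$ of $e'$. This is possible if one of the edges has both ends in $A^*$; otherwise take $a_1$ and $a_{\ell-1}$. Then $qzxz'q'$ is an induced path of length four. ∎

We can now prove Lemma 4. For a stable set $S$ with $x\in S\subseteq W\cup\{x\}$, let $Z(S)$ be the set of vertices of $A^*$ adjacent to all of $S$. Choose $S$ with $Z(S)$ minimal under inclusion.

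By Claims 2 and 3, some edge $e$ lies in $E(y)$ for all $y\in S$. If both its ends are in $A^*$, call them $u,v$. Otherwise we may assume $e=a_0a_1$, and we put $u=a_1$, $v=a_2$. In both cases $u\in Z(S)$, and every vertex of $A^*\setminus\{u,v\}$ has a non-neighbour in $\{u,v\}\cap Z(S)$.

Suppose $q\in W$ is adjacent to neither $u$ nor $v$. The set $S'=(S\setminus N(q))\cup\{q\}$ is stable and contains $x$. As $u\notin Z(S')$, minimality gives a vertex $z\in Z(S')\setminus Z(S)$.

Choose $y\in S$ nonadjacent to $z$. Then $y\notin S'$, so $y$ is adjacent to $q$. Since $z\notin\{u,v\}$, we can choose $z'\in\{u,v\}\cap Z(S)$ nonadjacent to $z$. Now $xz'yqzx$ is a hole of length five, contrary to $L\ge7$. ∎

## 4. Finding the hole after cleaning

Give the $i$th vertex of the input graph weight $1+2^{-i}$, and keep these weights in subgraphs. The weight of a path or cycle is the total weight of its vertices. Distinct vertex sets have distinct weights, and a set with fewer vertices is lighter. In particular, the lightest odd hole is a shortest one.

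Let $\lambda_F(y,z)$ be the lightest $y$–$z$ path with interior in $F$. When it exists, it is induced and unique. Write $\lambda$ for $\lambda_{V(G)}$.

**Proposition 5.** *In time $O(n^7)$ one can compute a list of odd holes of $G$ with the following property. If the lightest odd hole $C$ has length $L\ge15$ and no vertex is big, then the list contains a shortest odd hole.*

**The algorithm.** To *test* a vertex set means to record it if it induces an odd hole. For each 5-tuple $(u,c,m,d,v)$ of vertices, not necessarily distinct, do the following. Skip any test for which a required path does not exist.

1. Test $\lambda(u,c)\cup\lambda(c,m)\cup\lambda(m,d)\cup\lambda(d,v)\cup\lambda(v,u)$.
2. Put $P=\lambda(u,v)$ and
$$F_1=V(G)\setminus N\bigl[P\cup(\lambda(u,c)-c)\cup(\lambda(d,v)-d)\bigr].$$
For each $F\in\{V(G),F_1\}$, put
$$A'=\lambda(u,c)\cup\lambda_F(c,m)\cup\lambda_F(m,d)\cup\lambda(d,v).$$
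Find a shortest $u$–$v$ path $B'$ whose interior is anticomplete to $(A'\cup P)\setminus\{u,v\}$, and test $A'\cup B'$.

For fixed $(u,c,d,v)$, a constant number of runs of Dijkstra's algorithm give the lightest paths needed for all $m$. Each run takes $O(n^2)$ operations on $O(n)$-bit numbers, hence time $O(n^3)$. Each $m$ then takes time $O(n^2)$. The total is $O(n^7)$.

*Proof of correctness.* A *shortcut* is a path between two vertices of $C$ that is lighter than both arcs between them. If there is no shortcut, every arc of length less than $L/2$ is the lightest path between its ends, and Step 1 records $C$.

So let $Q=\{p_1,\dots,p_{k-1}\}$ be the lightest set that is the interior of a shortcut $up_1\cdots p_{k-1}v$. Then $2\le k<L/2$, and no shortcut has length less than $k$. We have the following three facts.

**(4)** Every arc of length less than $k$ is the lightest path between its ends. If two vertices of $C$ are joined by a path of length $j<k$, their distance in $C$ is at most $j$.

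**(5)** Every shortcut with interior $Q$ is the lightest path between its ends, and so is induced.

**(6)** $Q$ is disjoint from $C$.

The first two are immediate from the choice of $Q$. For (6), suppose $p_i\in C$. Neither $up_1\cdots p_i$ nor $p_i\cdots p_{k-1}v$ is a shortcut, so each can be replaced by an arc that is no heavier. The union of these two arcs contains a $u$–$v$ arc no heavier than the shortcut, a contradiction.

If $L\le5(k-1)$, then Step 1 records $C$, by (4). So assume $L\ge5k-4$. Then $L\ge2k+9$: for $k\le3$ this follows from $L\ge15$, and for $k\ge4$ it holds because $L\ge 2k+8$ and $L$ is odd.

**Claim 4.** *Let $up_1\cdots p_{k-1}v$ be a shortcut with interior $Q$, and let $R$ be a $u$–$v$ arc with $|R|\ge k+3$. Then there are $u',v'\in R$ with*
$$|R[u,u']|,\ |R[v',v]|\le\min(2,k-1)$$
*such that $R[u',v']$ and $u'p_1\cdots p_{k-1}v'$ form a hole.*

*Proof.* Suppose $k=2$. As $p_1$ is not big, it has at most one neighbour $z$ in $R^*$. If it has none, take $u'=u$ and $v'=v$. If $z$ were adjacent to neither $u$ nor $v$, then $C$ would consist of three $p_1$-gaps, each forming with $p_1$ a hole shorter than $C$. This would make $L$ even. So $z$ is adjacent to an end of $R$, and we replace that end by $z$.

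Suppose $k\ge3$, and let $p_i$ be adjacent to $z\in R^*$. The other $u$–$v$ arc has length at least $k$. So (4), applied to $up_1\cdots p_iz$ and $zp_i\cdots p_{k-1}v$, gives
$$|R[u,z]|\le i+1\ \text{ if } i\le k-2,\qquad |R[z,v]|\le k-i+1\ \text{ if } i\ge2.$$
The two bounds cannot both hold, since $|R|\ge k+3$. Hence either $i=1$ and $|R[u,z]|\le2$, or $i=k-1$ and $|R[z,v]|\le2$. Let $u'$ be the last neighbour of $p_1$ on $R$, and $v'$ the first neighbour of $p_{k-1}$. ∎

Apply Claim 4 to the longer arc between the ends of our shortcut. This arc has length at least $k+5$, so we obtain an arc $B$ with $|B|>k$ that forms a hole with $Q$.

Rename the ends of $B$ as $u,v$. Let $A$ be the other $u$–$v$ arc, and put $P=up_1\cdots p_{k-1}v$. Since $|B|>k$ and $A$ contains the former shorter arc, $P$ is again a shortcut. Thus $P=\lambda(u,v)$ by (5). The hole $P\cup B$ is lighter than $C$, so it is even and shorter than $C$. Therefore
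$$|B|\equiv k,\qquad |A|\not\equiv k.$$

**It now suffices to show that Step 2 produces $A'=A$ for some $c,m,d$ and $F$.** In that case $B$ is a candidate for $B'$, and Lemma 2 shows that $A\cup B'$ is a shortest odd hole.

If $|A|\le4(k-1)$, this happens with $F=V(G)$, by (4). So assume $|A|\ge4k-3\ge k+3$. Claim 4, applied to $A$, gives vertices $u',v'$ such that $A[u',v']$ and $Q$ form a hole $H$. Put
$$\alpha=|A[u,u']|,\qquad \beta=|A[v',v]|.$$
Then $|H|=|A|-\alpha-\beta+k<L$, so $\alpha+\beta$ is odd. By symmetry, assume $\alpha=1$ and $\beta\in\{0,2\}$.

Choose $c,d\in A$ with $|A[u,c]|=|A[d,v]|=k-1$. Put $D=A[c,d]$, which is a subpath of $H$ of length at least three. Let $m$ divide $D$ into two parts whose lengths differ by at most one.

By (4), $\lambda(u,c)=A[u,c]$ and $\lambda(d,v)=A[d,v]$. Take
$$F=F_1=V(G)\setminus N\bigl[A[u,c)\cup Q\cup A(d,v]\bigr].$$
Then $D^*\subseteq F$. So $\lambda_F(m,c)$ and $\lambda_F(m,d)$ exist, and are no heavier than $D[m,c]$ and $D[m,d]$ respectively.

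**Claim 5.** *Both $\lambda_F(m,c)$ and $\lambda_F(m,d)$ are anticomplete to $B^*$.*

*Proof.* Suppose $R=\lambda_F(m,e)$ is not, where $\{e,e'\}=\{c,d\}$. Let $q$ be the first vertex of $R$, starting from $m$, that lies in $N[B^*]$. Then $q\in R^*\subseteq F$ and $q\notin B$. Let $s,t$ be the neighbours of $q$ in $B^*$ closest along $B$ to $u,v$ respectively.

For $z\in\{c,d\}$, let $Z_z$ be a shortest $q$–$z$ path in the graph induced on $R[m,q]\cup D[m,z]$. Both paths have length at most $|D|-1$:

- For $z=e'$, use $|R[m,q]|\le|D[m,e]|-1$.
- For $z=e$, either $q$ is adjacent to $e$, or $|R[m,q]|\le|D[m,e]|-2\le|D[m,e']|-1$.

Extend $Z_c$ along $A$ to a $q$–$u'$ path $Y$, and $Z_d$ to a $q$–$v'$ path $Y'$. Since $|D|=|A|-2(k-1)$,
$$|Y|\le|A|-k-\alpha,\qquad |Y'|\le|A|-k-\beta.$$
Put $\sigma=|B[u,s]|$ and $\tau=|B[t,v]|$; both are less than $|B|$. Consider four cycles.

| Cycle | Route | Length | Upper bound |
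|---|---|---|---|
| $H_1$ | $q\,Y\,u'\,A\,u\,B\,s\,q$ | $\lvert Y\rvert+\alpha+\sigma+1$ | $\lvert A\rvert+\sigma$ |
| $H_2$ | $q\,Y\,u'\,Q\,v\,B\,t\,q$ | $\lvert Y\rvert+k+\tau+1$ | $\lvert A\rvert+\tau$ |
| $H_3$ | $q\,Y'\,v'\,A\,v\,B\,t\,q$ | $\lvert Y'\rvert+\beta+\tau+1$ | $\lvert A\rvert+\tau$ |
| $H_4$ | $q\,Y'\,v'\,Q\,u\,B\,s\,q$ | $\lvert Y'\rvert+k+\sigma+1$ | $\lvert A\rvert+\sigma+1$ |

We check for chords. The paths $Z_c,Z_d$ are induced. Their vertices other than $c,d$ lie in $F$, and among them only $q$ has neighbours in $B^*$. So, by the choice of $s$ and $t$, no chord of $H_1$ or $H_2$ meets $Z_c-c$, and no chord of $H_3$ or $H_4$ meets $Z_d-d$.

The rest of each cycle lies in $C\cup Q$. Since $C$, $H$ and $P\cup B$ are holes and $u'\ne u$, the only possible chord is $vs$ in $H_4$, when $v'=v$ and $\sigma=|B|-1$.

Thus $H_1$ and $H_2$ are holes shorter than $C$. Using $k\equiv|B|$, we get
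$$0\equiv|H_1|+|H_2|\equiv\alpha+|B|-\sigma-\tau=\alpha+|B[s,t]|.$$
So $|B[s,t]|$ is odd. In particular $s\ne t$, and hence $\sigma\le|B|-2$. Therefore $H_3$ and $H_4$ are also holes shorter than $C$. But
$$|H_3|+|H_4|\equiv\beta+|B[s,t]|\equiv1,$$
a contradiction. ∎

Finally, suppose $\lambda_F(m,c)\ne D[m,c]$. Then the vertex set $\lambda_F(m,c)\cup D[m,d]$ contains an induced $c$–$d$ path $D'$ lighter than $D$. By Claim 5 and the definition of $F$, the interior of $D'$ is anticomplete to $(C\setminus D)\cup Q$.

Apply Lemma 2 to the arc $D$ and the shorter hole $H$ containing it. It shows that replacing $D$ by $D'$ in $C$ gives an odd hole. This hole is lighter than $C$, which is impossible.

So $\lambda_F(m,c)=D[m,c]$, and likewise $\lambda_F(m,d)=D[m,d]$. Hence $A'=A$, as required. ∎

## 5. Proof of Theorem 1

Test all sets of at most 13 vertices, in time $O(n^{13})$. If any of them induces an odd hole, return a smallest one.

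Otherwise, run the algorithm of Proposition 5 on $G-X$ for each of the $O(n^6)$ sets $X$ given by Proposition 3. Return a shortest recorded hole, or report that there is no odd hole if nothing was recorded. This takes time $O(n^{13})$.

Every recorded hole is an odd hole of $G$. Suppose $G$ has an odd hole, and let $C$ be the lightest one, so $L\ge15$. Some listed set $X$ avoids $C$ and contains all big vertices. In $G-X$, the hole $C$ is still the lightest odd hole and no vertex is big. By Proposition 5, an odd hole of length $L$ is recorded. ∎
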